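\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\def\ket#1{\left| #1\right\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{C}^\infty}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\pot}{\overset{.}{\otimes}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\begin{document}

\title{Instanton bundles of higher charge \\ over quantum four-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
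\maketitle

\begin{abstract}
For every $k\geq 1$ we construct a polynomial quantum four-sphere and a faithfully flat $A(SU_q(2))$-Hopf-Galois extension of it with topological charge $-k$. The case $k=1$ is the Hopf bundle $S^7_q\to S^4_q$ of Landi, Pagani and Reina. We then find the charges of all $SU_q(2)$-bundles with compact total space over their sphere $S^4_q$. Over the continuous functions every integer occurs. Over the polynomial or the smooth functions only $0$ and $-1$ occur, and the Hopf bundle is, up to a sign twist, the only smooth bundle of nonzero charge. If the parameter of the structure group is allowed to vary, exactly one further case appears in rank two: charge $-2$, with group $SU_{q^2}(2)$.

\bigskip
\noindent MSC: 58B34, 16T05, 46L85, 81R60 \\
Keywords: Quantum Spheres, Hopf-Galois Extensions, Instanton Number.
\end{abstract}

\tableofcontents

\section{Introduction}

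Principal $SU(2)$-bundles over $S^4$ are classified by an integer, the topological charge, and every integer occurs. In this paper we work out what becomes of this statement when both the sphere and the group are $q$-deformed.

A quantum Hopf fibration with a structure coalgebra was found in \cite{bct}. Landi, Pagani and Reina \cite{lpr} then obtained from $Sp_q(2)$ a faithfully flat $A(SU_q(2))$-Hopf-Galois extension $A(S^4_q)\subset A(S^7_q)$ of charge $-1$. They intended it as a first step towards a quantum ADHM construction, and left general charges open. Another deformation of the Hopf fibration is studied in \cite{bl}, while \cite{uv} excludes first-degree coactions on the Vaksman-Soibelman $7$-sphere. Higher charges have been reached for vector bundles. This was done by clutching over suspensions of quantum $3$-spheres in \cite{dhhmw}, and over $S^4_q$ in \cite{dlp}, where the characteristic classes of all the bundles associated with the Hopf bundle are computed. There are also local multi-instanton potentials with noncommuting moduli \cite{fi,zu}. We know of no earlier construction or classification of principal $SU_q(2)$-bundles of higher charge. The difficulty is that the module of sections has to be a bimodule, and dual to itself.

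We start by placing $S^4_q$ in a family of polynomial quantum spheres $S^4_{k,l}$, all with the same $C^*$-algebra. Each of them carries a Hopf-Galois extension of charge $-k$. In this way we get an $SU_q(2)$-bundle of charge $-k$ for every $k\geq1$ and every $0<q<1$ (Prop.~\ref{p:exist}). For $k=1$ both the sphere and the bundle are those of \cite{lpr}. A symmetry of the family gives a second bundle over $S^4_q$, of charge $-2$ and with structure group $SU_{q^2}(2)$. Over the continuous functions on $S^4_q$ a simpler construction gives every integer as a charge (Prop.~\ref{p:cont}).

Our main result is that smooth bundles over $S^4_q$ are rigid (Prop.~\ref{p:main}). We call a function smooth if it has a Taylor series at the classical point of the sphere. Over any $*$-algebra lying between the polynomial and the smooth functions, \emph{the charge of an $SU_q(2)$-bundle is $0$ or $-1$}. Over the smooth functions there are exactly two bundles of charge $-1$: the Hopf bundle and its twist by a sign. More generally, we list all smooth $SU_\mu(2)$-bundles of rank two, for every $0<\mu<1$. Smooth functions are stable under inversion, so this covers projections with rational entries, such as an ADHM construction would produce. No such construction can give a principal $SU_q(2)$-bundle over $S^4_q$ of any other charge, not even $+1$.

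The proof reads off the bimodule structure to leading order at the classical point, for two different weightings of the coordinates. The two answers are compatible in very few cases, and they turn out to determine the bundle.

Our bundles are $*$-algebras with a $C^*$-norm, that is, they have a compact total space. We do not classify extensions without this structure. Over $A(S^4_q)$ we determine the charges, but the isomorphism classes are determined only over the smooth functions. Connections and self-duality equations are not discussed.

\section{A family of quantum four-spheres}

Let $\hil$ be the Hilbert space with orthonormal basis $\ket{m,n}$, $m,n\geq0$. We write $\cl$ and $\ck$ for the bounded and the compact operators, $\ck^+=\ck\oplus\IC1$, and $\beta:\ck^+\to\IC$ for the character which vanishes on $\ck$. A function of $m,n$ also stands for the corresponding diagonal operator.

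\subsection{The algebras $A(S^4_{k,l})$}

Fix $0<h<1$ and integers $k,l\geq1$ with $kl\geq2$. The unital $*$-algebra $A(S^4_{k,l})$ is generated by $a,c$ and two commuting self-adjoint elements $u,v$, with commutation relations
\begin{equation}\label{comm}
\begin{array}{lll}
au=h^{2k}ua\,,\quad & av=h^{2kl}va\,,\quad & ac=ca\,,\\
cu=h^{2kl}uc\,, & cv=h^{2l}vc\,, & ac^*=h^{2kl}c^*a\,,
\end{array}
\end{equation}
and sphere relations
\begin{equation}\label{sph}
\begin{array}{ll}
a^*a=u-v^k\,,\quad & aa^*=h^{2k}u-h^{2k^2l}v^k\,,\\
c^*c=v-u^l\,, & cc^*=h^{2l}v-h^{2kl^2}u^l\,.
\end{array}
\end{equation}
This is a twisted version of a generalized Weyl algebra \cite{bav}. Only the cases $l=2$ and $(k,l)=(2,1)$ will be needed; their classical limit is a smooth four-sphere (Appendix~\ref{se:cl}). Since $kl\neq1$, the element $u$ is a linear combination of $a^*a$ and $aa^*$, and $v$ is one of $c^*c$ and $cc^*$. The exchange
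\begin{equation}\label{flip}
a\leftrightarrow c\,,\qquad u\leftrightarrow v\,,\qquad m\leftrightarrow n
\end{equation}
identifies $S^4_{k,l}$ with $S^4_{l,k}$, together with the representations which we now define.

Put $x=h^{k(kl-1)}$ and $y=h^{l(kl-1)}$, and on $\hil$ let
\[
u=h^{2k(m+ln)}\,,\quad v=h^{2l(km+n)}\,,\quad X=v^ku^{-1}=x^{2m}\,,\quad Y=u^lv^{-1}=y^{2n}\,,
\]
\[
A\ket{m,n}=(1-x^{2m})^{1/2}\ket{m-1,n}\,,\qquad C\ket{m,n}=(1-y^{2n})^{1/2}\ket{m,n-1}\,.
\]
Then $a=Au^{1/2}$ and $c=Cv^{1/2}$ satisfy \eqref{comm} and \eqref{sph}. We write $a^{[i]}$ for $a^i$ if $i\geq0$ and for $(a^*)^{-i}$ if $i<0$, and likewise for $c$.

\begin{prop}\label{p:basis}
The monomials $a^{[i]}c^{[j]}u^sv^{s'}$, with $i,j\in\IZ$ and $s,s'\geq0$, are a basis of $A(S^4_{k,l})$. The representation on $\hil$ is faithful, and the closure of its image is $\ck^+$.
\end{prop}
\begin{proof}
The relations show that the monomials span. As operators, those with different $(i,j)$ shift the basis differently. For fixed $(i,j)$ they are independent because the $u^sv^{s'}$ are distinct exponential functions of $(m,n)$. The generators are compact. They act irreducibly, since $u,v$ separate the basis vectors and $a,c$ connect them.
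\end{proof}

\subsection{The sphere $S^4_q$ and its smooth functions}\label{se:smooth}

Take $(k,l)=(1,2)$ and $h=q$. With $t=q^4u$, $b=q^2c^*$ and $v=c^*c+u^2$, the relations above are equivalent to
\[
ab=q^4ba\,,\quad a^*b=ba^*\,,\quad ta=q^{-2}at\,,\quad tb=q^4bt\,,\quad bb^*-q^{-4}b^*b=(1-q^{-4})t^2\,,
\]
\[
aa^*+bb^*=q^{-2}t(1-q^{-2}t)\,,\qquad q^4a^*a+q^{-4}b^*b=t(1-t)\,.
\]
These define the algebra $A(S^4_q)$ of \cite{lpr}, and $\hil$ is the representation called $\sigma$ there. The character $\beta$ is the classical point.

We shall measure the order of vanishing at this point in two ways. Let $I_d$ and $I'_d$ be the spans of the basis monomials with
\[
|i|+|j|+2s+2s'\geq d\qquad\mbox{and}\qquad |i|+2|j|+2s+4s'\geq d
\]
respectively. By \eqref{sph} and the expressions for $u$ and $v$, they are also the spans of the words in $a,a^*,c,c^*$ of weight at least $d$, where $a$ has weight $1$ and $c$ has weight $1$, respectively $2$. Thus both filtrations are multiplicative. Moreover $I_1=I'_1$, $I_d\subseteq I'_d$ and $I'_{2d}\subseteq I_d$, so they give the same completion $\widehat A(S^4_q)$.

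Put $\rho=u^{1/2}=q^{m+2n}$. Let $\cm$ be the $*$-algebra of operators $T$ such that $\rho^jT\rho^{-j}$ is bounded for all $j\in\IZ$. The spaces $\rho^d\cm=\cm\rho^d$ are ideals in $\cm$, and $\rho^d\cl\rho^d$ is a $*$-algebra and an $\cm$-bimodule containing $\rho^{2d}\cm$. From $a=A\rho$ and $c=Cq^m\rho$ we get $I_d\subseteq\rho^d\cm$.

\begin{defi}
The $*$-algebra of smooth functions on $S^4_q$ is
\[
\cs=\bigcap_{d\geq0}\big(A(S^4_q)+\rho^d\cl\rho^d\big)\,.
\]
\end{defi}

\begin{lemma}\label{l:taylor}
The inclusion $A(S^4_q)\subset\widehat A(S^4_q)$ extends to a $*$-homomorphism on $\cs$, the Taylor series. If the two filtrations are pulled back to $\cs$ by this map, then
\[
I_d\subseteq\rho^d\cm\,,\qquad I_{2d}=\cs\cap\rho^d\cl\rho^d\,,\qquad I_1=\cs\cap\ck\,.
\]
\end{lemma}
\begin{proof}
We first show that a polynomial $f\in\rho^d\cl\rho^d$ lies in $I_{2d}$. Let $a^{[i]}c^{[j]}w(u,v)\neq0$ be its part with a given shift, and let $w_0$, of degree $s$, be the lowest homogeneous part of $w$. Fix $m\geq|i|$ with $w_0(1,q^{2m})\neq0$. As $n\to\infty$, the corresponding matrix element of $f$ is asymptotic to a nonzero multiple of $q^{2n(|i|+|j|+2s)}$. It is also $O(q^{4nd})$, so $|i|+|j|+2s\geq2d$.

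Now write $f\in\cs$ as $f_d+\rho^dT_d\rho^d$ with $f_d$ polynomial. Then $f_d$ is unique modulo $I_{2d}$, and $f\mapsto\lim f_d$ is the required homomorphism. If $f\in I_d$, then $f_{d'}\in I_d$ for large $d'$. For given $j$, taking $d'$ large shows that $\rho^{j-d}f\rho^{-j}$ is bounded. The other two claims follow.
\end{proof}

\begin{rema}
If a matrix $f$ over $\cs$ is invertible as an operator, its inverse is smooth. Indeed we may assume $\beta(f)=1$, and then $f^{-1}=\sum_{j<2d}w^j+w^df^{-1}w^d$, where $w=1-f$ has entries in $\rho\cm$.
\end{rema}

\section{Quantum principal bundles and their charge}

Let $0<\mu<1$. The Hopf $*$-algebra $H=A(SU_\mu(2))$ of \cite{wo} is generated by the entries of the unitary corepresentation
\[
g=\begin{pmatrix}\alpha&-\mu\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.
\]
In this section $\cb$ is any dense unital $*$-subalgebra of $\ck^+$.

\begin{defi}
An $SU_\mu(2)$-bundle over $\cb$ is a right $H$-comodule $*$-algebra $(P,\delta)$ with coinvariant subalgebra $\cb$, such that:
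\begin{enumerate}
\item the extension is Hopf-Galois, that is, the map $\chi:P\ot_\cb P\to P\ot H$, $f\ot f'\mapsto(f\ot1)\delta(f')$, is bijective;
\item $P$ admits a $C^*$-norm which extends the operator norm of $\cb$.
\end{enumerate}
An isomorphism of bundles is a colinear $*$-isomorphism which is the identity on $\cb$.
\end{defi}

We use two known results. Since $H$ is cosemisimple with bijective antipode, Th.~I of \cite{sch} applies: if $\chi$ is surjective, then it is bijective, $P$ is faithfully flat over $\cb$, and taking coinvariants is an equivalence from Hopf modules to $\cb$-modules. In particular, a colinear algebra map out of such a $P$ is bijective as soon as it is so on coinvariants. Secondly, the coinvariants in the tensor powers of the fundamental comodule are spanned by the non-crossing pairings \cite{ban}.

A bundle is encoded in the bimodule of sections of its fundamental vector bundle. This is an instance of a general duality (see e.g.\ \cite{ne}), of which we need a concrete form. A \emph{doublet} is a row $\xi=(\xi_1,\xi_2)$ with $\delta(\xi)=\xi\pot g$. If $\xi,\eta$ are doublets, then $\xi\eta^*=\xi_1\eta_1^*+\xi_2\eta_2^*$ is coinvariant, and
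\[
J\xi=(-\mu^{-1/2}\xi_2^*,\ \mu^{1/2}\xi_1^*)
\]
is a doublet. One has $J^2=-1$ and $J(f\xi f')=f'^*(J\xi)f^*$. For a linear space $\ce$ of rows, consider the conditions
\begin{equation}\label{E}
\cb\,\ce\,\cb=\ce\,,\qquad J\ce=\ce\,,\qquad \ce\ce^*\subseteq\cb\,,\qquad 1_2\in\ce^*\ce\,,
\end{equation}
where products denote linear spans. The last one says that $W^*V=1_2$ for two $N\times2$ matrices $V,W$ whose rows $V_\nu,W_\nu$ lie in $\ce$.

\begin{lemma}\label{l:doub}
The doublets of a bundle satisfy \eqref{E}. Conversely, let $\cb$ be contained in the coinvariants of some comodule $*$-algebra, and let $\ce$ be a space of doublets satisfying \eqref{E}. Then $\cb$ and the entries of the elements of $\ce$ generate a $*$-algebra which is a faithfully flat Hopf-Galois extension of $\cb$, and its space of doublets is $\ce$.
\end{lemma}
\begin{proof}
For a bundle only the last condition needs proof. Since $\chi$ is colinear, $1\ot(g_{11}+g_{22})$ has a preimage $\sum L_{j\nu}\ot V_{\nu j}$ in which the $V_\nu$ are doublets. This means $LV=1_2$, whence $(1\ot g)\delta(L)(V\ot1)=1_2$. Let $W^*$ be obtained by applying the Haar state to the second leg of $(1\ot g)\delta(L)$. Then $W^*V=1_2$, and invariance of the state gives $(1\ot g)\delta(W^*)=W^*\ot1$. So the rows of $W$ are doublets.

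Conversely, the algebra generated is $*$-closed because $J\ce=\ce$. It is spanned by $\cb$ and by products of entries of doublets. By cosemisimplicity its coinvariants are spanned by $\cb$ and by the contractions of such products along non-crossing pairings. Every such pairing contracts two neighbours $\xi,\eta$ to a multiple of $\xi(J\eta)^*\in\cb$, which can be absorbed in an adjacent doublet. By induction all coinvariants lie in $\cb$.

Next, $\chi\big(\sum_\nu W_{\nu i}^*\ot V_{\nu j}\big)=1\ot g_{ij}$. If $\sum f_i\ot f_i'$ and $\sum e_j\ot e_j'$ are preimages of $1\ot w$ and $1\ot w'$, then $\sum e_jf_i\ot f_i'e_j'$ is a preimage of $1\ot ww'$. Hence $\chi$ is surjective. Finally, any doublet $\xi$ equals $(\xi W^*)V$, which is in $\ce$.
\end{proof}

The idempotent $p=VW^*\in\Mat_N(\cb)$ satisfies $\ce\simeq\cb^Np$. The \emph{rank} of the bundle is $r=\tr\beta(p)$. Its \emph{charge} is the index of the Fredholm operator
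\[
\beta(p):p\hil^N\longrightarrow\beta(p)\hil^N\,.
\]
These are the pairings \cite{co} of $[p]$ with the two Fredholm modules used in \cite{lpr}. For a cleft extension $\ce$ is free, so a bundle of nonzero charge is not cleft.

\begin{lemma}\label{l:index}
Let $T$ be an $r_0\times N$ matrix over $\ck^+$ whose restriction $p\hil^N\to\hil^{r_0}$ is Fredholm. Then $r_0$ is the rank, and the index of the restriction is the charge.
\end{lemma}
\begin{proof}
The restriction is a compact perturbation of $\beta(T)\circ\beta(p)$. Hence the constant matrix $\beta(T)$ is Fredholm from $\beta(p)\hil^N$ to $\hil^{r_0}$, and therefore bijective.
\end{proof}

\begin{prop}\label{p:glue}
Let $\ce\subseteq\cl\oplus\cl$ be a space of rows satisfying \eqref{E}. Then $\cb\ot1$ and the entries of the rows $\xi\pot g$, $\xi\in\ce$, generate an $SU_\mu(2)$-bundle in $\cl\ot H$. If $Z$ is a Fredholm $2\times2$ matrix with rows in $\ce$, the bundle has rank two and charge $\ind Z$.
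\end{prop}
\begin{proof}
The algebra $\cl\ot H$ has a $C^*$-norm and a coaction given by the coproduct. The doublets $\xi\pot g$ satisfy \eqref{E}, because $g$ is unitary and $J(\xi\pot g)=(J\xi)\pot g$. So Lemma~\ref{l:doub} applies. As a matrix of operators, $V$ is a bijection $\hil^2\to p\hil^N$, and $Z=(ZW^*)V$. Now apply Lemma~\ref{l:index} to $T=ZW^*$.
\end{proof}

\section{The bundles of charge $-k$}

\subsection{The polynomial bundles}

Let $\cb=A(S^4_{k,l})$ and $\mu=x$. We set
\begin{equation}\label{Z}
\Gamma=-X^{1/2}C^{*k}\,,\qquad
Z=\begin{pmatrix}\zeta\\ \zeta'\end{pmatrix}=\begin{pmatrix}A&-x\Gamma^*\\ \Gamma&A^*\end{pmatrix},
\end{equation}
and define
\[
\ce_0=\cb u^{1/2}\oplus\cb u^{1/2}\,,\qquad \ce_{k,l}=\cb\zeta+\cb\zeta'+\ce_0\,.
\]
The matrix $Z$ plays the role of a clutching function around the classical point.

\begin{prop}\label{p:exist}
The space $\ce_{k,l}$ defines an $SU_x(2)$-bundle $P^+_{k,l}$ over $A(S^4_{k,l})$, of rank two and charge $-k$. It is a faithfully flat Hopf-Galois extension which is not cleft. In particular, $l=2$ and $h=q^{1/(k(2k-1))}$ give an $SU_q(2)$-bundle of charge $-k$, for every $k\geq1$ and $0<q<1$.
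\end{prop}
\begin{proof}
From the definitions,
\begin{equation}\label{AG}
\begin{array}{lll}
A\Gamma=x\Gamma A\,, & A\Gamma^*=x\Gamma^*A\,, & AA^*-x^2A^*A=1-x^2\,,\\
Au^{1/2}=h^ku^{1/2}A\,,\ & \Gamma^*u^{1/2}=xh^ku^{1/2}\Gamma^*\,,\ & \zeta v^{1/2}=h^{kl}v^{1/2}\zeta\,.
\end{array}
\end{equation}
We check \eqref{E} in three steps and then compute the index.

\smallskip\noindent
1. Conjugation by $u^{1/2}$ preserves $\cb$, so $\ce_0$ is a $J$-stable bimodule. From \eqref{AG} and $[C^k,C^*]=(1-y^{2k})YC^{k-1}$ we find
\[
\begin{array}{ll}
\zeta a=h^ka\zeta\,,\quad & \zeta a^*=h^kx^2a^*\zeta+h^k(1-x^2)\,(u^{1/2},0)\,,\\[2pt]
\zeta c=h^{kl}c\zeta\,, & \zeta c^*=h^{kl}c^*\zeta+h^{kl}x(1-y^{2k})\,(0,v^{1/2}X^{1/2}YC^{k-1})\,.
\end{array}
\]
Here $v^{1/2}X^{1/2}YC^{k-1}=u^{l-1/2}v^{(k-1)/2}C^{k-1}$ is a multiple of $u^{l-1}c^{k-1}u^{1/2}$. Since $a,c$ and their adjoints generate $\cb$, it follows that $\zeta\cb+\ce_0=\cb\zeta+\ce_0$. As $J\zeta=x^{1/2}\zeta'$, the same holds for $\zeta'$. Thus $\ce=\ce_{k,l}$ is a $J$-stable bimodule.

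\smallskip\noindent
2. The entries of $Zu^{1/2}$ are multiples of $a,c^k,c^{*k},a^*$. Moreover
\begin{equation}\label{ZZ}
Z^*Z=1-\diag(\Delta_1,x^2\Delta_2)\,,\qquad ZZ^*=1-\diag(x^2\Delta_1,\Delta_2)\,,
\end{equation}
where
\[
\Delta_1=X-\Gamma^*\Gamma=X-X\prod_{j=1}^{k}(1-y^{2j}Y)\,,\quad
\Delta_2=X-\Gamma\Gamma^*=X-X\prod_{j=0}^{k-1}(1-y^{-2j}Y)\,.
\]
Both are linear combinations of the elements $XY^j=u^{lj-1}v^{k-j}$, $1\leq j\leq k$, which lie in $\cb\cap\ck$. Hence $\ce\ce^*\subseteq\cb$.

\smallskip\noindent
3. The space $\ce^*\ce$ is an algebra and a $\cb$-bimodule. It contains $u\Mat_2(\cb)$ and $Z^*Z$. Put $\Delta=1-Z^*Z$. If $l\geq2$, then $\Delta\in u\Mat_2(\cb)$ and so $1_2\in\ce^*\ce$. If $l=1$, then $k\geq2$ and $x=y^k$, and modulo $u\Mat_2(\cb)$ we have $\Delta\equiv(y^2+y^4+\dots+y^{2k})v^{k-1}1_2$. By \eqref{AG},
\[
h^k\,(u^{1/2},0)^*\zeta+\zeta'^*(0,u^{1/2})=a\,1_2\,.
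\]
So $\ce^*\ce$ contains $v^k1_2=(u-a^*a)1_2$, and hence $\Delta^2$. It therefore contains $1_2=2Z^*Z-(Z^*Z)^2+\Delta^2$.

\smallskip\noindent
4. By \eqref{ZZ}, $Z$ is Fredholm. The eigenvalues of $\Delta_1$ lie in $[0,1)$. Those of $\Delta_2$ lie in $[0,1]$, and $1$ occurs exactly for $m=0$, $n<k$. So $Z$ is injective with cokernel of dimension $k$, and Prop.~\ref{p:glue} applies.
\end{proof}

The operator $R=(-1)^{km+n}$ normalizes $\cb$, commutes with $u$, and satisfies $RZ=(-1)^kZR$. Hence $\ce_{k,l}R$ also satisfies \eqref{E}. It gives a second bundle $P^-_{k,l}$ of charge $-k$, which we call the \emph{sign twist} of $P^+_{k,l}$.

\subsection{Bundles over $S^4_q$}\label{se:models}

Take $h=q$. Then $P^\pm_{1,2}$ are $SU_q(2)$-bundles of charge $-1$ over $A(S^4_q)$. Through the exchange \eqref{flip}, $P^\pm_{2,1}$ are $SU_{q^2}(2)$-bundles of charge $-2$ over the same algebra.

\begin{rema}
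The bundle $P^+_{1,2}$ is the Hopf bundle $A(S^7_q)$. Indeed, here $\Gamma\Gamma^*=X-u$ and $\Gamma^*\Gamma=X-q^4u$. Using these and \eqref{AG}, direct substitution shows that
\[
\begin{array}{ll}
x_1=q^4\rho\ot\gamma\,,\quad & x_3=q(\Gamma\ot\alpha+A^*\ot\gamma)\,,\\
x_2=q^3\rho\ot\alpha^*\,, & x_4=q\Gamma\ot\gamma^*-A^*\ot\alpha^*
\end{array}
\]
satisfy the relations of $A(S^7_q)$ in \cite[Sect.~2.3]{lpr}. The rows of the $4\times2$ isometry of \cite{lpr} become $\xi\pot g$ with $\xi=(0,q\rho)$, $(-q^2\rho,0)$, $\zeta'$, $\zeta$. So we have a colinear map $A(S^7_q)\to P^+_{1,2}$ which fixes $t,a,b$, and such a map is an isomorphism.
\end{rema}

For any $\mu$ there are also bundles of charge zero. Given $\lambda,\lambda'\in U(1)$, put $R_0=\lambda^{-m}\lambda'^{-n}$. The space $\cb R_0\oplus\cb R_0^*$ satisfies \eqref{E}, and we call the resulting bundle $P^0(\lambda,\lambda')$. It is a crossed product, since $g\mapsto\diag(R_0,R_0^*)\pot g$ is a colinear algebra map.

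All these bundles extend to $\cs$, and we keep the same names for the extensions. Indeed the rows in $\ce$ have entries in $\cm$, so $\ce\,\cs\,\ce^*\subseteq\cs$. Then $\xi f=(\xi fW^*)V$ lies in $\cs\ce$ for $f\in\cs$, and $\cs\ce$ satisfies \eqref{E}.

Over the continuous functions there is no restriction on the charge.

\begin{prop}\label{p:cont}
For every $0<\mu<1$ and $k\in\IZ$ there is an $SU_\mu(2)$-bundle of rank two and charge $-k$ over $\mathcal C(S^4_q)=\ck^+$.
\end{prop}
\begin{proof}
Define $A$ and $X$ with $x=\mu$, and in \eqref{Z} take $\Gamma\ket{m,n}=\mu^m\ket{m,n+k}$, read as zero if $n+k<0$. Then \eqref{ZZ} holds, with $\Delta_1$ and $\Delta_2$ the restrictions of $X$ to $n<-k$ and to $n<k$. Both are compact, and $\ind Z=-k$. The space $\IC\zeta+\IC\zeta'+(\ck\oplus\ck)$ satisfies \eqref{E}, and Prop.~\ref{p:glue} applies.
\end{proof}

\section{The symbol of a smooth bundle}

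From now on $\cb$ is a $*$-algebra with $A(S^4_q)\subseteq\cb\subseteq\cs$, and $I_d,I'_d$ denote the induced filtrations. We fix an arbitrary $SU_\mu(2)$-bundle $P$ over $\cb$, with doublets $\ce$ and rank $r$.

\subsection{Doublets as operators}

\begin{lemma}\label{l:op}
There are an integer $r'$ and an injective linear map $\xi\mapsto\hat\xi$ from $\ce$ to rows of length $r'$ over $\cm$, such that
\[
\widehat{f\xi f'}=f\hat\xi f'\quad(f,f'\in\cb)\,,\qquad\hat\xi\hat\eta^*=\xi\eta^*\,,\qquad\hat W^*\hat V=1_{r'}\,.
\]
Moreover $\ce I_d\ce^*\subseteq I_d$ for all $d$.
\end{lemma}
\begin{proof}
We work in the $C^*$-completion of $P$. From $W^*V=1_2$ we see that $V^*V$ is invertible. The isometry $\tilde V=V(V^*V)^{-1/2}$ is of the form $\vartheta(VV^*)V$ with $\vartheta$ continuous. Hence $\pi(f)=\tilde Vf\tilde V^*$ is a $*$-homomorphism $\ck^+\to\Mat_N(\ck^+)$, and $\hat\xi=\xi\tilde V^*$ is a row over $\ck^+$. We regard $\hat\xi$ as an operator from $\hil'=\pi(1)\hil^N$ to $\hil$. Then
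\[
\widehat{f\xi f'}=f\hat\xi\pi(f')\,,\qquad\hat\xi\hat\eta^*=\xi\eta^*\,,\qquad\hat W^*\hat V=\pi(1)\,,\qquad\xi=\hat\xi\tilde V\,.
\]

The finite-dimensional representation $\beta\circ\pi$ vanishes on $\ck$. So $\pi(\ck)$ consists of compact operators, and $\ce I_1\ce^*\subseteq I_1$. The identity
\begin{equation}\label{prod}
\xi ff'\eta^*=(\xi fW^*)(Vf'\eta^*)
\end{equation}
now gives $\xi f\eta^*\in I_d$ for every polynomial $f\in I_d$. In particular, by Lemma~\ref{l:taylor},
\begin{equation}\label{est1}
\hat\xi\,\pi(u^j)\,\hat\xi^*=\xi u^j\xi^*\leq\mbox{const}\cdot u^j\qquad(j\geq0)\,.
\end{equation}
The same estimate for $J\xi$ bounds both diagonal entries of the positive $2\times2$ matrix $\xi^*u^j\xi$. Such a matrix is at most twice its diagonal, so $\xi^*u^j\xi\leq\mbox{const}\cdot u^j1_2$. Conjugating by $\tilde V$ we get
\begin{equation}\label{est2}
\hat\xi^*u^j\hat\xi\leq\mbox{const}\cdot\pi(u^j)\,.
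\end{equation}

By \eqref{est2} and $\hat W^*\hat V=\pi(1)$, the compact operator $\pi(u)$ is injective on $\hil'$. Thus $\pi$ is a nondegenerate representation of $\ck$ of finite multiplicity, and we may identify $\hil'$ with $\hil^{r'}$. Then \eqref{est1} and \eqref{est2} say that $\hat\xi$ has entries in $\cm$. Finally, any $f\in I_d$ is the sum of a polynomial in $I_d$ and an element $f_1\in\cb\cap\rho^d\cl\rho^d$, and $\xi f_1\eta^*=\hat\xi f_1\hat\eta^*\in I_{2d}$.
\end{proof}

From $\xi f=(\xi fW^*)V$ we get $\ce I_d\subseteq I_d\ce$, and applying $J$ gives equality. So $J$ acts on the fibre $\ce/I_1\ce$ over the classical point. This fibre has dimension $r$. The form $\beta(\xi\eta^*)$ is positive on it, and it is nondegenerate because $\xi=(\xi W^*)V$. A \emph{frame} is a family $\phi_1,\dots,\phi_r\in\ce$ which gives an orthonormal basis of the fibre.

Let $U$ be the matrix with rows $\hat\phi_i$. Modulo $\rho\cm$ we have $UU^*\equiv1$, and $\hat\xi U^*U\equiv\hat\xi$ for all $\xi$. Using $\hat W^*\hat V=1$ we get $U^*U\equiv1$. Also $U=(U\hat W^*)\hat V$, where $\hat V:\hil^{r'}\to p\hil^N$ is bijective. With Lemma~\ref{l:index} this proves that
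\begin{equation}\label{U}
U\mbox{ is unitary modulo }\rho\cm\,,\mbox{ and }\ind U\mbox{ is the charge of }P\,.
\end{equation}

In the fibre write $J\phi_i=\sum_jF_{ij}\phi_j$, and put $Q=F^*F$. From $J^2=-1$ we get $\bar FF=-1$ and $Q^{-1}=\overline{FF^*}$. So the spectrum of $Q$ is stable under inversion. Furthermore
\begin{equation}\label{trQ}
\tr Q=\mu+\mu^{-1}\,.
\end{equation}
Indeed, $W^*V=1_2$ gives $\sum_\nu(JW_\nu)(JV_\nu)^*=\mu+\mu^{-1}$. The coordinates of $V_\nu$ and $W_\nu$ in the fibre satisfy $\sum_\nu\overline{W_\nu^i}V_\nu^j=\delta_{ij}$, because $\phi_i=(\phi_iW^*)V$. Hence $\beta$ of the sum above is $\tr FF^*$.

If $r=2$, then $Q=\diag(\mu^{-1},\mu)$ in a suitable frame. In this frame $FQ=Q^{-1}F$, so $F$ is antidiagonal. After changing the phase of $\phi_2$ we have
\begin{equation}\label{Fstd}
F=\begin{pmatrix}0&\mu^{1/2}\\-\mu^{-1/2}&0\end{pmatrix}.
\end{equation}
In rank two we only use such frames. In the fibre they are unique up to $(\phi_1,\phi_2)\mapsto(\tau\phi_1,\bar\tau\phi_2)$ with $|\tau|=1$.

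\subsection{The two symbols}

In what follows $(k,l)$ is $(1,2)$ or $(2,1)$, and $x=q^k$. Let $G_k$ be the graded $*$-algebra generated by $c$ of degree $1$ and $a$ of degree $k$, with relations
\begin{equation}\label{G}
ac=ca\,,\quad ac^*=q^4c^*a\,,\quad cc^*=q^{2l}c^*c\,,\quad aa^*-x^2a^*a=x^2(1-x^2)(c^*c)^k\,.
\end{equation}
The graded algebra associated with the filtration $I_d$ of $\cb$ is $G_1$. The one associated with $I'_d$ is $G_2$, after the exchange \eqref{flip}. Indeed \eqref{G} follows from \eqref{comm} and \eqref{sph} by dropping $u^l$, which has higher order. The monomials $c^ic^{*j}a^sa^{*s'}$ span $G_k$, and they are as many in each degree as those of Prop.~\ref{p:basis}. In particular they are a basis.

The graded bimodule $\bigoplus_dI_d\ce/I_{d+1}\ce$ is generated by the frame as a left $G_1$-module. Pairing with the $\phi_j^*$ shows that it is free. Its right module structure is
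\[
\phi_if=\sum_j\psi_{ij}(f)\phi_j\,,\qquad\psi_{ij}(f)=\phi_if\phi_j^*\,.
\]
Thus $\psi:G_1\to\Mat_r(G_1)$ is a unital graded $*$-homomorphism, and $\psi(f)$ is the leading term of $UfU^*$. We call $\psi$ the \emph{symbol}. Applying $J$ to the formula for $\phi_if^*$ gives $fJ\phi_i=\sum_j(J\phi_j)\psi_{ji}(f)$. In terms of constant matrices $K_s$, this reads
\begin{equation}\label{dual}
\psi(f)=\sum_sK_sf_s\quad\Longrightarrow\quad Ff=\sum_sK_s^tF\psi(f_s)\,.
\end{equation}

\begin{lemma}\label{l:symb}
Let $\psi:G_k\to\Mat_r(G_k)$ be a unital graded $*$-homomorphism satisfying \eqref{dual}. Then
\[
\psi(c)=\Lambda c\,,\qquad\psi(a)=Ma+\Theta\,,\qquad\Theta=\sum_{j=0}^k\Theta_j\,c^{*j}c^{k-j}\,,
\]
where $\Lambda,M,Q$ are commuting invertible normal matrices and $\Lambda^tF\Lambda=M^tFM=F$. With $L_j=\Lambda^{*j}\Lambda^{k-j}$, one has
\begin{gather}
\Lambda\Theta_j=q^{-2lj}\Theta_j\Lambda\,,\qquad M^*\Theta_j=x^2q^{-4j}\Theta_jM^*\,,\label{s1}\\
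\Theta\Theta^*-x^2\Theta^*\Theta=x^2(1-x^2)\big(|\Lambda|^{2k}-|M|^2\big)(c^*c)^k\,,\label{s2}\\
M^tF\Theta_j+\Theta_j^tFL_j=0\,,\qquad Q\Theta_j=x^2\Theta_jQ\,.\label{s3}
\end{gather}
\end{lemma}
\begin{proof}
Consider a quantum plane $ww^*=\kappa w^*w$ with $0<\kappa<1$. Suppose $T=Kw+K'w^*$ satisfies $TT^*=\kappa'T^*T$ with $0<\kappa'\leq\kappa$. The coefficient of $w^*w$ gives
\[
\kappa KK^*+K'K'^*=\kappa'(K^*K+\kappa K'^*K')\,,
\]
so that $(\kappa-\kappa')\tr K^*K+(1-\kappa\kappa')\tr K'^*K'=0$. Hence $K'=0$. Moreover $K=0$ if $\kappa'<\kappa$, and $K$ is normal if $\kappa'=\kappa$.

Modulo $c$ and $c^*$, the algebra $G_k$ is the quantum plane of $a$, with $\kappa=x^2$. For $k=1$ we apply the above to $\psi(c)$, with $\kappa'=q^4$, and find that it involves only $c$ and $c^*$. For $k=2$ this holds by degree. In the quantum plane of $c$ we then get $\psi(c)=\Lambda c$ with $\Lambda$ normal. The same argument for $\psi(a)$, modulo $c$ and $c^*$, gives the stated form with $M$ normal.

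Applying $\psi$ to $ac=ca$ gives $M\Lambda=\Lambda M$ and the first equation in \eqref{s1}. Now apply $\psi$ to the last relation in \eqref{G}. The terms linear in $a$ give $q^{4(k-j)}M\Theta_j^*=x^2\Theta_j^*M$, whose adjoint is the second equation in \eqref{s1}. The terms free of $a$ and $a^*$ give \eqref{s2}.

For $f=a$, condition \eqref{dual} gives $M^tFM=F$ and the first equation in \eqref{s3}. For $f=a^*$, after taking adjoints, it gives
\begin{equation}\label{s4}
MF^*M^t=F^*\,,\qquad\Theta_jF^*M^t+L_jF^*\Theta_j^t=0\,.
\end{equation}
Hence $M$ is invertible and $F^*M^tF=QM^{-1}=M^{-1}Q$. The same follows for $\Lambda$ from $f=c$ and $f=c^*$.

Multiply the second equation in \eqref{s4} by $FL_j$ on the right, and use the first one in \eqref{s3}. This shows that $\Theta_j$ commutes with the normal matrix $QM^{-1}L_j$. It therefore commutes with its absolute value $QD^{-1}$, where $D=|M||\Lambda|^{-k}$. Since $\Lambda$ and $M$ are normal, \eqref{s1} also holds with $|\Lambda|$ and $|M|$ in place of $\Lambda$ and $M^*$. As $kl=2$, it gives $D\Theta_j=x^2\Theta_jD$. Hence $Q\Theta_j=x^2\Theta_jQ$.
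\end{proof}

For $k=1$ the lemma shows that $\ce c\,\ce^*\subseteq\IC c+I_2\subseteq I'_2$. By \eqref{prod} we get $\ce f\ce^*\subseteq I'_d$ for polynomials $f\in I'_d$. The same then holds for all $f\in I_d'$, since $f$ differs from such a polynomial by an element of $I_d$. We may therefore repeat the construction with the second filtration. This gives a second symbol $G_2\to\Mat_r(G_2)$, with the same $F$.

The two symbols are linked. The matrix $M$ of the first and the matrix $\Lambda$ of the second are both the coefficient of $a$ in the Taylor series of $UaU^*$. The other two are both the coefficient of $c$ in that of $UcU^*$. So \eqref{s2} implies:
\begin{equation}\label{link}
\mbox{if }\Theta=0\mbox{ for the symbol on }G_l\,,\mbox{ then }|\Lambda|=|M|^l\mbox{ for the symbol on }G_k\,.
\end{equation}

\begin{prop}\label{p:symb}
Suppose that $\mu\geq q$ or that $r=2$. Then one of the following holds.
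\begin{enumerate}
\item[(a)] $\Theta=0$ for both symbols, and $M,\Lambda$ are unitary.
\item[(b)] $r=2$ and $\mu=q^k$, with $k=1$ or $k=2$. In a suitable frame the symbol on $G_k$ is
\[
\Lambda=\epsilon\begin{pmatrix}q^2&0\\0&q^{-2}\end{pmatrix},\qquad
M=\epsilon^k\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\qquad
\Theta=\begin{pmatrix}0&0\\ \theta&0\end{pmatrix}c^{*k}\,,
\]
where $\epsilon=\pm1$, and $\theta>0$ depends only on $q$ and $k$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\Theta=0$ for both symbols, then the first one has $|M|=|\Lambda|=|M|^2$. This is case (a).

Suppose that $\Theta\neq0$ on $G_k$. By \eqref{s3}, two eigenvalues of $Q$ have ratio $x^2$. Since the spectrum is stable under inversion, $\|Q\|\geq x^{-1}\geq q^{-1}$. By \eqref{trQ} we have $\mu+\mu^{-1}\geq\|Q\|+\|Q\|^{-1}$, strictly so if $r>2$. Under either hypothesis it follows that $r=2$. The eigenvalues of $Q$ are then $\mu^{\pm1}$, so $\mu=x=q^k$.

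In particular $\mu\neq q^l$, so $\Theta=0$ on $G_l$, and $|\Lambda|=|M|^l$ by \eqref{link}. If $\Theta_j\neq0$, then \eqref{s1} forces $q^{-2lj}=(q^{2k-4j})^l$, that is $j=k$.

Take $F$ as in \eqref{Fstd}. Then $M$ and $\Lambda$ are diagonal with determinant one. By \eqref{s3}, the only nonzero entry $\theta$ of $\Theta_k$ is the lower left one. Equation \eqref{s1} gives $\Lambda_{11}^2=q^4$, and the first equation in \eqref{s3} gives $xM_{11}=\Lambda_{11}^k$. Finally \eqref{s2} fixes $|\theta|$, and the remaining freedom in the frame makes $\theta$ positive.
\end{proof}

\section{Classification of the smooth bundles}

We now show that the symbol determines the bundle. In case (a) we use the symbol on $G_1$, and in case (b) the one on $G_k$. In both cases
\begin{equation}\label{good}
|\Lambda|=|M|^l\,,\qquad\Theta=\Theta_k\,c^{*k}\,.
\end{equation}

\subsection{Rigidity}

\begin{lemma}\label{l:der}
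Let $\psi$ be as in Lemma~\ref{l:symb} and satisfy \eqref{good}. Let $\partial:G_k\to\Mat_r(G_k)$ be a linear map which raises degrees by $d>0$ and satisfies $\partial(ff')=\partial(f)\psi(f')+\psi(f)\partial(f')$. Then $\partial f=[\psi(f),z]$ for some $z\in\Mat_r(G_k)$ of degree $d$.
\end{lemma}
\begin{proof}
The elements $c$ and $c^*$ commute with the generators up to scalars, so we may invert them. The resulting algebra has the basis $c^ic^{*j}a^sa^{*s'}$ with $i,j\in\IZ$. Both $\psi$ and $\partial$ extend to it, because $\Lambda$ is invertible.

The element $\omega=c^*c^{-1}$ satisfies $\omega f=q^{-2l\deg f}f\omega$ for homogeneous $f$. We have $\psi(\omega)=\Omega\omega$, where $\Omega=\Lambda^*\Lambda^{-1}$ is unitary. Since $\psi(\omega)$ and $\omega$ have the same commutation rule with $\psi(f)$, the matrix $\Omega$ commutes with the image of $\psi$. Apply $\partial$ to the commutation rule and multiply by $\psi(\omega)^{-1}$ on the left. This gives
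\[
\partial f-q^{2ld}\,\Omega^{-1}(\partial f)\,\Omega=[\psi(f),z_0]\,,\qquad z_0=\psi(\omega)^{-1}\partial\omega\,.
\]
Hence $\partial f=[\psi(f),z]$ with $z=\sum_{j\geq0}q^{2ldj}\,\Omega^{-j}z_0\Omega^j$. The series converges in a finite-dimensional space.

It remains to exclude negative powers in $z$. Diagonalize $M$ and $\Lambda$. Suppose that the lowest exponent $i$ of $c$ in $z$ is negative, and let $w=c^ic^{*j}a^sa^{*s'}$ occur in the entry $(\nu,\nu')$. Up to terms with higher powers of $c$ we have
\[
\psi(a^*)=M^*a^*\,,\qquad wc^*=q^{2li+4s}c^*w\,,\qquad wa^*=q^{4i+2ks}a^*w\,.
\]
The commutators $[\psi(c^*),z]$ and $[\psi(a^*),z]$ contain no negative powers of $c$. Therefore the eigenvalues satisfy
\[
|\Lambda_\nu/\Lambda_{\nu'}|=q^{2li+4s}\,,\qquad|M_\nu/M_{\nu'}|=q^{4i+2ks}\,.
\]
Now $|\Lambda|=|M|^l$ and $kl=2$ give $2li=4li$, a contradiction. The same argument applies to $z^*$, since $[\psi(f),z^*]=-[\psi(f^*),z]^*$. It shows that $z$ has no negative powers of $c^*$ either.
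\end{proof}

\begin{lemma}\label{l:rigid}
Let $U,U'$ be matrices over $\cm$ with $r$ rows which are unitary modulo $\rho\cm$. Suppose that $f\mapsto UfU^*$ and $f\mapsto U'fU'^*$ send $A(S^4_q)$ to $\Mat_r(\cs)$. Suppose also that, for one of the two filtrations, both maps preserve it and induce the same symbol $\psi$, which is as in Lemma~\ref{l:der}. Then there is a constant unitary matrix $K$ such that $U-U'K$ is compact and $U'KU^*$ is smooth.
\end{lemma}
\begin{proof}
The matrix $U^{(d)}=U^*\sum_{j<2d}(1-UU^*)^j$ is a two-sided inverse of $U$ modulo $\rho^{2d}\cm$. By Lemma~\ref{l:taylor}, the Taylor series of $UfU^{(d)}$ converge to a unital homomorphism $\Psi$ from $A(S^4_q)$ to $\Mat_r(\widehat A(S^4_q))$, with leading part $\psi$. Define $\Psi'$ from $U'$ in the same way.

Suppose that $\Psi'-\Psi$ raises the chosen filtration by $d\geq1$. Its leading part is a map $\partial$ as in Lemma~\ref{l:der}, so it equals $[\psi(\cdot),z]$. Lift $z$ to a polynomial matrix and conjugate $\Psi$ by $1-z$. The difference then raises the filtration by $d+1$. Iterating, we obtain $S\in\Mat_r(\widehat A(S^4_q))$ with constant term $1$ and $S\Psi(f)=\Psi'(f)S$. Let $S_d$ be a polynomial matrix equal to $S$ modulo $I_{2d}$, and put $T_d=U'^{(d)}S_dU$. Then $[T_d,f]$ has entries in $\rho^{2d}\cm\subseteq\rho^d\cl\rho^d$ for all $f\in A(S^4_q)$.

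We claim that, for $d\geq4$, each entry $T$ of $T_d$ lies in $\IC+\rho^{d-3}\cl\rho^{d-3}$. Label the basis vectors by $\mathbf m=(m,n)$. If $\mathbf m\neq\mathbf m'$, then the eigenvalues of $u$, or those of $v$, differ by at least $(1-q^2)(\rho_{\mathbf m}\rho_{\mathbf m'})^2$; here we use $v\geq u^2$. So the commutators with $u$ and $v$ give
\[
T_{\mathbf m\mathbf m'}=O\big((\rho_{\mathbf m}\rho_{\mathbf m'})^{d-2}\big)\,.
\]
The nonzero weights of $a$ and $c$ at $\mathbf m$ are at least $(1-q^2)^{1/2}\rho_{\mathbf m}^2$. So the commutators with $a$ and $c$ show that neighbouring diagonal elements of $T$ differ by $O(\rho_{\mathbf m}^{2d-2})$. Summing along increasing paths, we find a number $\kappa$ with $T_{\mathbf m\mathbf m}-\kappa=O(\rho_{\mathbf m}^{2d-2})$. Thus $\rho^{3-d}(T-\kappa)\rho^{3-d}$ is Hilbert-Schmidt, and the claim is proved.

Hence $T_d$ equals a constant matrix $K$ modulo $\rho^{d-3}\cl\rho^{d-3}$. Modulo compact operators $T_d$ equals $U'^*U$. So $K$ is unitary and independent of $d$, and $U-U'K$ is compact. Finally $U'KU^*\equiv S_dUU^*$ modulo $\rho^{d-3}\cl\rho^{d-3}$ for every $d\geq4$, so $U'KU^*$ is smooth.
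\end{proof}

\begin{prop}\label{p:iso}
Let $P,P'$ be $SU_\mu(2)$-bundles over $\cs$. Suppose that in some frames they have the same matrix $F$ and the same symbol on $G_k$, satisfying \eqref{good}. Then they are isomorphic.
\end{prop}
\begin{proof}
Apply Lemma~\ref{l:rigid}. After replacing $\hat\xi'$ by $\hat\xi'K$ for $\xi'\in\ce'$, we may assume $K=1$. Modulo $\rho^{2d}\cm$ we have $\hat\xi\equiv(\hat\xi U^{(d)})U$, where $\hat\xi U^{(d)}$ is smooth, and similarly for $\hat\xi'$. Since $U'U^*$ is smooth and $d$ is arbitrary, all products $\hat\xi'\hat\xi^*$ are smooth. Therefore $\hat\xi'=(\hat\xi'\hat W^*)\hat V$ belongs to $\hat\ce$, and by symmetry $\hat\ce=\hat\ce'$. This identifies $\ce$ with $\ce'$ as bimodules, preserving the products $\xi\eta^*$. As $U-U'$ is compact, the two frames agree in the fibre.

The map $J'J^{-1}$ is now a bimodule automorphism. Being left linear, it is right multiplication by the operator $K'=\hat W^*\,J'J^{-1}(\hat V)$. By right linearity $K'$ commutes with $A(S^4_q)$, so it is a constant matrix. Since the matrices $F$ agree, $J'J^{-1}$ is the identity on the fibre. Hence $U(K'-1)$ is compact, $K'=1$ and $J=J'$.

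The graph of the identification is a space of doublets in $P\oplus P'$, and it satisfies \eqref{E} over the diagonal copy of $\cs$. For the last condition, let $V',W'$ correspond to $V,W$. Then $\xi'W'^*V'=\xi'$ for all $\xi'\in\ce'$, and so $W'^*V'=1_2$. By Lemma~\ref{l:doub} the graph generates a Hopf-Galois extension of $\cs$. Its projections to $P$ and to $P'$ are bijective on coinvariants, and so they are isomorphisms.
\end{proof}

\subsection{The possible charges}

We can now state the main result. For $\mu=q$ it needs no assumption on the rank.

\begin{prop}\label{p:main}
Let $0<q,\mu<1$, let $\cb$ be a $*$-algebra with $A(S^4_q)\subseteq\cb\subseteq\cs$, and let $P$ be an $SU_\mu(2)$-bundle over $\cb$. If $\mu<q$, assume that $P$ has rank two.
\begin{enumerate}
\item Either the charge of $P$ is $0$, or $\mu=q$ and the charge is $-1$, or $\mu=q^2$ and the charge is $-2$. All these cases occur, both over $A(S^4_q)$ and over $\cs$.
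\item Let $\cb=\cs$. If the charge is $-1$, then $P$ is isomorphic to exactly one of $P^+_{1,2}$ and $P^-_{1,2}$. If it is $-2$, then $P$ is isomorphic to exactly one of $P^+_{2,1}$ and $P^-_{2,1}$. If it is $0$ and the rank is two, then $P$ is isomorphic to exactly one of the crossed products $P^0(\lambda,\lambda')$.
\end{enumerate}
\end{prop}
\begin{proof}
Existence was shown in Sect.~\ref{se:models}. We go through the two cases of Prop.~\ref{p:symb}.

In case (a), let $M,\Lambda$ be the matrices of the symbol on $G_1$. The unitary $U'=M^{-m}\Lambda^{-n}$ on $\hil^r$ satisfies $U'aU'^*=Ma$ and $U'cU'^*=\Lambda c$, so it has the same symbol as $U$. By Lemma~\ref{l:rigid} and \eqref{U}, the charge is $\ind U'=0$. If $r=2$, then $M=\diag(\lambda,\bar\lambda)$ and $\Lambda=\diag(\lambda',\bar\lambda')$, and these do not depend on the frame satisfying \eqref{Fstd}. This is the symbol of $P^0(\lambda,\lambda')$, so for $\cb=\cs$ Prop.~\ref{p:iso} applies.

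In case (b) we have $\mu=q^k$. The bundles $P^\pm_{k,l}$ have this structure group, rank two and charge $-k\neq0$. By what we have just proved, they too fall under case (b). The rows of $Z$ and of $ZR$ are frames for them, and $RcR=-c$, so their matrices $\Lambda$ are opposite. They therefore realize the two values of $\epsilon$, and they are not isomorphic, because the spectrum of $\Lambda$ does not depend on the frame. One of them has the same $F$ and the same symbol as $P$. By Lemma~\ref{l:rigid} and \eqref{U} the charge of $P$ is $-k$. For $\cb=\cs$, Prop.~\ref{p:iso} gives the isomorphism.
\end{proof}

\appendix

\section{The classical limit}\label{se:cl}

At $h=1$ the relations \eqref{comm} and \eqref{sph} define a commutative algebra, which has the same monomial basis as in Prop.~\ref{p:basis}. For $l=2$ we can eliminate $v=|c|^2+u^2$. We are left with the hypersurface
\[
|a|^2+(|c|^2+u^2)^k-u=0
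\]
in $\IC^2\times\IR$. The left hand side is a convex polynomial which tends to infinity and takes negative values. So its zero set is the smooth boundary of a compact convex body, and is diffeomorphic to $S^4$. For $k=1$ it is the round sphere $|a|^2+|c|^2+(u-\frac12)^2=\frac14$.

The function $u$ vanishes only at the origin, and $(a,c)$ are local coordinates there. Away from the origin, the rows $(u^{1/2},0)$ and $(0,u^{1/2})$ trivialize the vector bundle. Near the origin it is trivialized by the rows of
\[
Z=u^{-1/2}\begin{pmatrix}a&c^k\\-\bar c^{\,k}&\bar a\end{pmatrix}.
\]
Up to a positive factor, the clutching function is thus the map $(a,c)\mapsto(a,c^k)$ from a small $3$-sphere to $SU(2)$. It has degree $k$. So the bundles $P^+_{k,2}$ deform all the nontrivial principal $SU(2)$-bundles over the four-sphere, up to the choice of orientation.

\addcontentsline{toc}{section}{References}
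\begin{thebibliography}{99}

\bibitem{ban} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris, S\'er. I 322 (1996) 241-244.

\bibitem{bav} V.V. Bavula, \emph{Generalized Weyl algebras and their representations}, St. Petersburg Math. J. 4 (1993) 71-92.

\bibitem{bct} F. Bonechi, N. Ciccoli, M. Tarlini, \emph{Noncommutative instantons on the 4-sphere from quantum groups}, Commun. Math. Phys. 226 (2002) 419-432.

\bibitem{bl} S. Brain, G. Landi, \emph{Differential and twistor geometry of the quantum Hopf fibration}, Commun. Math. Phys. 315 (2012) 489-530.

\bibitem{co} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{dhhmw} L. D\c{a}browski, T. Hadfield, P.M. Hajac, R. Matthes, E. Wagner, \emph{Index pairings for pullbacks of $C^*$-algebras}, arXiv:math/0702001.

\bibitem{dlp} F. D'Andrea, G. Landi, C. Pagani, \emph{On characteristic classes of vector bundles over quantum spheres}, arXiv:2501.07448.

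\bibitem{fi} G. Fiore, \emph{$q$-Quaternions and $q$-deformed $su(2)$ instantons}, arXiv:hep-th/0603138.

\bibitem{lpr} G. Landi, C. Pagani, C. Reina, \emph{A Hopf bundle over a quantum four-sphere from the symplectic group}, Commun. Math. Phys. 263 (2006) 65-88; arXiv:math/0407342.

\bibitem{ne} S. Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. 7 (2014) 413-437.

\bibitem{sch} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990) 167-195.

\bibitem{uv} W.J. Ugalde, J.C. V\'arilly, \emph{Symmetry of some noncommutative sphere algebras}, arXiv:2602.06946.

\bibitem{wo} S.L. Woronowicz, \emph{Twisted $SU(2)$ group. An example of a non-commutative differential calculus}, Publ. Res. Inst. Math. Sci. 23 (1987) 117-181.

\bibitem{zu} B.M. Zupnik, \emph{Quantum deformations of multi-instanton solutions in the twistor space}, arXiv:q-alg/9507024.

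\end{thebibliography}
\end{document}
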